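# Picard Group of the Moduli Spaces of $G$-Bundles in Positive Characteristic

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a simple simply-connected group $G$ over an algebraically closed field $k$ and a smooth projective curve $C$ of genus $\ge 2$. Let $\mathfrak M$ be the moduli space of semistable $G$-bundles on $C$. For $k=\mathbb C$, Kumar and Narasimhan [KN] proved that $\operatorname{Pic}\mathfrak M\cong\mathbb Z$, extending the theorem of Drezet and Narasimhan [DN]. They also bounded its index in the Picard group $\mathbb Z\mathcal L$ of the affine Grassmannian, or equivalently of the moduli stack, by the following number $m_G$.

| Type | $A_l,\ C_l$ | $B_l\ (l\ge3),\ D_l\ (l\ge4),\ G_2$ | $F_4,\ E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $m_G$ | 1 | 2 | 6 | 12 | 60 |

After the work of [LS], [BLS] and [So], Boysal and Kumar [BK] showed that the index is always $m_G$. The primes dividing $m_G$ are the *torsion primes* of $G$.

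In characteristic $p$ the Picard group of the stack is still $\mathbb Z\mathcal L$, by Faltings [Fa]. But Kempf's descent lemma is not available there, and to our knowledge the index has been computed only for $SL_N$, by Hoffmann [Ho] (see also [JM]). Our main result says exactly in which characteristics the complex answer survives.

**(A) Theorem.** *Let $\operatorname{char}k=p>0$. Then $\operatorname{Pic}\mathfrak M$ is infinite cyclic, with a generator pulling back to $\mathcal L^{n_{C,G}}$ for some $n_{C,G}>0$. Moreover:*

1. *The integers $n_{C,G}$ and $m_G$ have the same prime-to-$p$ part.*
2. *If $p\nmid m_G$, then $n_{C,G}=m_G$ for every curve $C$.*
3. *If $p\mid m_G$, then for every $r$ there is a curve $C$ over $k$ with $p^r\mid n_{C,G}$.*

Thus at a torsion prime no bound of the kind found in [KN] exists. The same dichotomy governs the dualizing sheaf, which is invertible over $\mathbb C$ by [KN]. Let $h^\vee$ be the dual Coxeter number.

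**(B) Theorem.** *For $C$ of genus $\ge4$, the dualizing sheaf of $\mathfrak M$ is invertible if and only if $n_{C,G}$ divides $2h^\vee$. It is invertible for every such $C$ if $p\nmid m_G$. If $p\mid m_G$, its Cartier index is unbounded as $C$ varies.*

Theorem (2.9) extends the dichotomy to all semisimple groups. At a torsion prime we do not determine the $p$-part of $n_{C,G}$ for an individual curve.

That $\operatorname{Pic}\mathfrak M$ is cyclic follows from [Fa] by the argument of [Ho]. Part (2) follows quickly from [Ho] for classical groups, and from [Ho] and [IMP] for large $p$ (for $E_8$, when $p>58$). To reach every non-torsion prime we construct étale slices at bundles whose automorphism group need not be linearly reductive. This rests on an algebraic substitute for the exponential map and a criterion for tilting modules. For part (3) we construct lines of bounded degree in the stack which map to $\mathfrak M$ with large degree.

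## 1. Notation

From now on $\operatorname{char}k=p>0$. Curves are smooth, connected and projective, and $C$ has genus $g\ge2$. Unless otherwise stated, $G$ is simple and simply-connected.

Let $T$ be a maximal torus, $\Phi$ the root system, $\alpha_i$ the simple roots numbered as in [B], $\omega_i^\vee$ the fundamental coweights, $\theta$ the highest root and $h$ the Coxeter number. The number $m_G$ is the least common multiple of the coefficients of $\theta^\vee$. We write $E(V)$ for the bundle associated with a representation $V$, and $\operatorname{ad}E=E(\mathfrak g)$.

We write $\Delta(\lambda)$ and $L(\lambda)$ for Weyl modules and simple modules. A module is *tilting* if it has both a Weyl filtration and a good filtration. There are no nonsplit extensions between tilting modules. We refer to [J] for these notions.

**(1.1) Moduli.** Let $\mathcal M$ be the smooth stack of $G$-bundles. Its semistable locus $\mathcal M^{ss}$ has complement of codimension $\ge2$. The map $\pi:\mathcal M^{ss}\to\mathfrak M$ is a GIT quotient onto a normal projective variety of positive dimension. For any semisimple group, the same holds on each connected component. See [GLSS], [He] and [BH2, §2].

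**(1.2) Line bundles.** Put $\Theta(V)=\det R\Gamma(C,E(V))^{-1}$. By [Fa] and [BH1],
$$\operatorname{Pic}\mathcal M^{ss}=\operatorname{Pic}\mathcal M=\mathbb Z\mathcal L,\qquad \Theta(V)=\mathcal L^{m_V}.$$
The Dynkin index $m_V$ is defined by $\sum_\mu\mu(x)\mu(y)=m_V\,(x,y)$, where $\mu$ runs over the weights of $V$ and $(\theta^\vee,\theta^\vee)=2$. We have $m_{\mathfrak g}=2h^\vee$. The greatest common divisor of all $m_V$ is $m_G$, by [KN, Proposition 4.7], which is a statement about characters. The determinant of the tangent complex of $\mathcal M$ is $\Theta(\mathfrak g)$.

**(1.3) Semistability.** Let $H$ be connected reductive, and let $E$ be an $H$-bundle on which every character of $H$ has degree $0$. Then $E$ is semistable if and only if $\deg\sigma^*A\ge0$ for every parabolic $Q$, every section $\sigma$ of $E/Q$ and every ample $H$-linearized line bundle $A$ on $H/Q$. An unstable bundle has a unique canonical reduction [Be], which violates this inequality for the anticanonical bundle. By uniqueness, separable pull-back preserves semistability.

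**(1.4) Descent.** Since $\pi_*\mathcal O=\mathcal O$, the map $\pi^*$ is injective on Picard groups. A line bundle $\mathcal N$ *descends* if it lies in the image, that is, if it is trivial locally over $\mathfrak M$. In that case all automorphisms of semistable bundles act trivially on its fibres.

Conversely, suppose that $\operatorname{Aut}(E)(k)$ acts trivially on $\mathcal N_E$ for all semistable $E$. Then $\mathcal N^{p^r}$ descends for some $r$. Indeed, at a closed point the group scheme $\operatorname{Aut}(E)$ acts trivially on some $p$-power of $\mathcal N_E$. By geometric reductivity, a further $p$-power of a generator extends to a section locally over $\mathfrak M$ [MFK, Appendix 1C].

## 2. Statement of the Main Theorems

**(2.1) Lemma.** *Let $G$ be semisimple, $P\supset T$ a parabolic subgroup and $H\supset T$ a connected reductive subgroup. Let $E$ be a semistable $H$-bundle on which all characters have degree $0$.*

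(a) *If a section of $E\times^HG/P$ takes its values in an orbit $HwP/P$, with $w$ in the Weyl group, then the anticanonical bundle of $G/P$ has degree $\ge0$ along it.*

(b) *If $H=Z_G(S)^0$ for a subgroup $S\subset T(k)$, then $E\times^HG$ is semistable.*

*Proof.* The orbit is a flag variety of $H$, so (a) follows from (1.3).

The variety $G/P$ is covered by the Weyl translates of the big cell. Each has coordinates $x_\alpha$ on which $T$ acts through roots $\alpha$. In each cell,
$$\{x_\alpha=0\text{ for all roots }\alpha\text{ that are not roots of }H\}\subset HwP/P.\tag{$*$}$$
In case (b), the group $S$ acts on $E$, so it fixes the canonical reduction of $E\times^HG$. By $(*)$ this reduction lies in one of the closed orbits $HwP/P$, and (a) applies. ∎

**(2.2) Lemma.** *Every automorphism $\gamma$ of a semistable $G$-bundle $E$ acts trivially on $\Theta(V)_E$, for every $V$.*

*Proof.* By Jordan decomposition we may assume that $\gamma$ is semisimple. Invariant functions of $\gamma$ are constant on $C$, so its values lie in the conjugacy class of a single $s\in T$. Hence $E$ reduces to the connected reductive group $H=Z_G(s)$, with $\gamma$ acting as $s$.

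A central cocharacter $\nu$ of $H$ gives reductions of $E$ to the two opposite parabolics defined by $\pm\nu$. By semistability the rational character $(\nu,\cdot)$ has degree $0$. So all characters of $H$ have degree $0$.

Therefore each eigenbundle $E(V_\zeta)$ of $\gamma$ has degree $0$. By Riemann–Roch, $\gamma$ acts on $\det R\Gamma(E(V))$ by $\prod_\zeta\zeta^{(1-g)\dim V_\zeta}=\det(s|V)^{1-g}=1$. ∎

**(2.3) Definition.** Let $a>1$ be a prime power dividing $m_G$. There is a long simple root $\alpha_i$ with coefficient $a$ in $\theta$ such that $\nu=\omega_i^\vee$ lies in the coroot lattice. One can take:

- $i=2$ in types $B$, $D$, $G_2$;
- $i=1,2$ in type $F_4$, and $i=2,4$ in type $E_6$, for $a=2,3$;
- $i=1,3,4$ in type $E_7$, for $a=2,3,4$;
- $i=8,7,6,5$ in type $E_8$, for $a=2,3,4,5$.

Let $H_a\supset T$ be the subgroup whose roots are the $\beta$ with $a\mid\langle\beta,\nu\rangle$. It is semisimple, with base $\{\alpha_j\}_{j\ne i}\cup\{-\theta\}$. Thus $\pi_1(H_a)=\mathbb Z/a$, and $\nu(\mu_a)$ is central in $H_a$.

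The next lemma uses automorphisms to obstruct descent, as in [BLS] and [So].

**(2.4) Lemma.** *Suppose that $p\nmid a$. If $\mathcal L^n$ descends, then $a\mid n$.*

*Proof.* Let $\zeta$ be a primitive $a$-th root of unity. On a connected component of the stack of $H_a$-bundles, $\nu(\zeta)$ acts on $\mathcal L$ by a constant root of unity. Take the component containing the $T$-bundles $E$ of degree $\alpha_i^\vee$. The torus acts on $\det R\Gamma(E(V))$ by the character
$$\sum_\mu\big(\langle\mu,\alpha_i^\vee\rangle+1-g\big)\mu=m_V\,\alpha_i .$$
So it acts on $\mathcal L_E$ by $-\alpha_i$, and the constant is $\zeta^{-1}$. The component contains semistable $H_a$-bundles, and these give semistable $G$-bundles by (2.1)(b). Hence $\zeta^n=1$. ∎

The following two propositions are the heart of the paper. They are proved in §3 and §5. For a semisimple group $G$, call $p$ a *torsion prime* if it divides $|\pi_1(G)|$, or divides $m_{G_i}$ for a simple factor $G_i$ of the universal cover.

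**(2.5) Proposition.** *If $p\nmid m_G$, then $\mathcal L^n$ descends for some $n$ prime to $p$.*

**(2.6) Proposition.** *Let $G$ be semisimple and $p$ a torsion prime. There is an integer $d>0$ with the following property. For every $r\ge4$ there are a curve $C$ of genus $\ge4$ and a family of semistable $G$-bundles on $C$, of topological type $0$ and parametrized by $\mathbb P^1$, such that:*

- *$\Theta(\mathfrak g)$ has degree $d$ on $\mathbb P^1$;*
- *the map $\mathbb P^1\to\mathfrak M$ factors through a map $\mathbb P^1\to\mathbb P^1$ of degree $p^r$.*

**(2.7) Proof of Theorem (A).** By (1.1), (1.2) and (1.4), $\operatorname{Pic}\mathfrak M$ is a nonzero subgroup of $\mathbb Z\mathcal L$. By (2.2), automorphisms act trivially on $\mathcal L^{m_G}$, so $n_{C,G}$ divides $m_Gp^r$ for some $r$. With (2.4) this gives (1). Part (2) follows from (1) and (2.5).

On the curve of (2.6), a line bundle that descends has degree divisible by $p^r$ on $\mathbb P^1$. Apply this to $\Theta(\mathfrak g)^{n_{C,G}}$. We get $p^r\mid d\,n_{C,G}$, which gives (3). ∎

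**(2.8) Proof of Theorem (B).** For $g\ge4$, the regularly stable locus has complement of codimension $\ge2$ in $\mathcal M$. It is a gerbe, banded by the centre of $G$, over an open set $\mathfrak M^{rs}\subset\mathfrak M$ [BH2, Theorem 2.5 and §6]. So $\mathfrak M^{rs}$ is smooth. Its complement also has codimension $\ge 2$, since a divisor there would pull back to a divisor.

The relative cotangent complex of the gerbe has constant cohomology sheaves, and hence trivial determinant. So the dualizing sheaf $\omega$ pulls back to $\mathcal L^{-2h^\vee}$ over $\mathfrak M^{rs}$. By normality, the $j$-th reflexive power of $\omega$ is invertible if and only if $n_{C,G}\mid 2h^\vee j$. Since $m_G\mid2h^\vee$, the theorem follows from (2.7), where the curves used have genus $\ge4$. ∎

**(2.9) Theorem.** *Let $G$ be any semisimple group. For $\delta\in\pi_1(G)$, let $Q(C,\delta)$ be the cokernel of $\operatorname{Pic}\mathfrak M^\delta\to\operatorname{Pic}\mathcal M^{\delta,ss}$.*

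(a) *If $p$ is not a torsion prime, then $Q(C,\delta)$ is finite of order prime to $p$. A line bundle then descends if and only if all automorphisms of semistable bundles act trivially on its fibres.*

(b) *If $p$ is a torsion prime, then no single power $\Theta(\mathfrak g)^j$, $j>0$, descends to $\mathfrak M^0$ for all $C$.*

*Proof.* Part (b) follows from (2.6). The second assertion of (a) follows from the first and (1.4).

Let the universal cover be $\tilde G=G_1\times\dots\times G_s$. By [BH1, Theorem 5.3.1], the central charge $\operatorname{Pic}\mathcal M^\delta\to\mathbb Z^s$ has finite kernel, killed by $|\pi_1(G)|$. So for each $i$ it suffices to find a descending line bundle whose central charge is a prime-to-$p$ multiple of the $i$-th basis vector.

First let $\delta=0$. The group $\Gamma=H^1(C,\ker(\tilde G\to G))$ has order prime to $p$. The map $\mathcal M_{\tilde G}^{ss}\to\mathcal M_G^{0,ss}$ is an étale cover, and two lifts of a bundle differ by an element of $\Gamma$. We thus get a morphism $\mathcal M_G^{0,ss}\to\mathfrak M_{\tilde G}/\Gamma$, which factors through $\mathfrak M^0_G$. The norm of the generator of $\operatorname{Pic}\mathfrak M_{G_i}$ is a line bundle on $\mathfrak M_{\tilde G}/\Gamma$. Its central charge is $|\Gamma|\,m_{G_i}$ by Theorem (A), as required.

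In general, pull bundles back along a cover of $C$ of degree $|\pi_1(G)|$, which is separable. This preserves semistability and kills $\delta$. It multiplies central charges by $|\pi_1(G)|$, as one checks on determinants of cohomology. The general case follows. ∎

## 3. Descent of Line Bundles – Proof of Proposition (2.5)

**(3.1) The classical groups and $G_2$.** Let $V$ be the natural representation, of dimension $7$ for $G_2$. Then $m_V=m_G$. We claim that $E(V)$ is semistable whenever $E$ is. This is clear in type $A$.

In the other types, suppose that $E(V)$ is unstable, and let $U$ be its maximal destabilizing subbundle. The map $U\to U^*$ given by the invariant form vanishes, by comparison of slopes. So $U$ is isotropic; recall that $p\ne2$ in types $B$, $D$, $G_2$. In types $B$, $C$, $D$ this contradicts the semistability of $E$.

In type $G_2$ the rank of $U$ is at most $3$. So $\Lambda^2U$ is zero or semistable of slope $2\mu(U)>\mu(U)$, and the cross product $\Lambda^2U\to E(V)$ vanishes. The fibres of $U$ are therefore null subalgebras of the octonions. These are lines or planes, parametrized by the two minimal flag varieties of $G_2$. Again $U$ destabilizes $E$, which proves the claim.

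By [Ho], the determinant bundle descends to the moduli space of semistable $SL(V)$-bundles. Pulling back, we see that $\mathcal L^{m_G}$ descends.

For the rest of this section, $G$ is of type $F_4$, $E_6$ or $E_7$ with $p\ge5$, or of type $E_8$ with $p\ge7$. Then $p$ is good and is prime to $2h$, to $2h^\vee$ and to the order of the centre. We shall prove that $\Theta(\mathfrak g)=\mathcal L^{2h^\vee}$ descends.

The next lemma gives a map in the direction opposite to the quasi-logarithms of [BR]. The rank one computation in its proof is familiar from the theory of regular centralizers [Ng, §2].

**(3.2) Lemma.** *Put $\kappa=1/(2h)\in k$ and $\mathfrak g^\circ=\{X:\det(1+\kappa\operatorname{ad}X)\ne0\}$. There is a $G$-equivariant morphism $\varepsilon:\mathfrak g^\circ\to G$ with $\varepsilon(0)=1$ and $d\varepsilon_0=\mathrm{id}$.*

*Proof.* On $\mathfrak t\cap\mathfrak g^\circ$ put
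$$\varepsilon(X)=\prod_{\alpha\in\Phi}\alpha^\vee\big(1+\kappa\,\alpha(X)\big).$$
Its derivative at $0$ is the identity, since $\sum_\alpha\alpha(X)\alpha^\vee=2hX$. It commutes with the Weyl group, so it extends equivariantly to the regular semisimple part of $\mathfrak g^\circ$.

As $G$ is affine, it suffices to extend $\varepsilon$ in codimension one. Distinct positive roots have distinct kernels in $\mathfrak t$. So we need only consider an element $X$ whose semisimple part $s\in\mathfrak t$ is killed by exactly one positive root $\alpha$. Let $L$ be the corresponding Levi subgroup and $Z$ its connected centre, so that $\mathfrak l=\mathfrak z\oplus\mathfrak{sl}_2$. The action map $G\times\mathfrak l\to\mathfrak g$ is smooth at $(1,X)$. It is therefore enough to show that $\varepsilon|_{\mathfrak l}$ is regular at $X$.

Pairing the factors for $\beta$ and $s_\alpha\beta$ gives $\alpha(\varepsilon(s))=1$, so $\varepsilon(s)$ is central in $L$. Let $R$ be the completed local ring of $\mathfrak t$ at $s$. The element $\varepsilon(s)^{-1}\varepsilon\in T(R)$ lifts uniquely through the étale isogeny $Z\times SL_2\to L$ to a pair $(z,\operatorname{diag}(f,f^{-1}))$ that is $1$ at the closed point. By uniqueness, $s_\alpha z=z$ and $s_\alpha f=f^{-1}$.

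Write $f=a+b\,\alpha/2$ with $a,b\in R^{s_\alpha}$. The ring $R^{s_\alpha}$ is the completed local ring of $\mathfrak l/\!/L$ at the image of $X$. After base change to it, $\varepsilon|_{\mathfrak l}$ is given by the regular formula $\varepsilon(s)\,z\,(a+bY)$, where $Y$ is the $\mathfrak{sl}_2$-component. So $\varepsilon$ extends.

Finally, $d\varepsilon_0$ is an endomorphism of the simple module $\mathfrak g$ that is the identity on $\mathfrak t$. ∎

**(3.3) Definition.** Let $D$ be a simple simply-connected group with a fixed maximal torus and Borel subgroup. A *test subgroup* $D'$ of $D$ is the derived group of the connected centralizer of a subgroup $S$ of the torus, provided that its simple factors have Coxeter number $\le p$.

Such a group inherits a Borel subgroup $B'$. Let $e$ be the sum of its simple root vectors and $\tau$ the sum of its positive coroots. By [Se], there is a principal homomorphism $SL_2\to D'$ taking the standard nilpotent to $e$ and the standard cocharacter to $\tau$.

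A finite-dimensional module $N$ for a product $D_1\times\dots\times D_r$ of such groups is *admissible* if the following holds for every $i$ and every test subgroup $D'\subset D_i$. There are a regular unipotent $u\in B'$ and an endomorphism $\vartheta$ of $N$, commuting with $e$ and with all $D_j$ for $j\ne i$, such that
$$u-1=\vartheta\, e\quad\text{on }N.$$

**(3.4) Proposition.** *Let $p\ge5$, and let $N$ be admissible. Suppose that its composition factors under each $D_i$ have dimension $\le248$. Then $N$ is tilting.*

This is proved in §4.

**(3.5) Lemma.** *Let $E$ be a closed point of $\mathcal M^{ss}$, and let $H=\operatorname{Aut}(E)$.*

(a) *$H$ is smooth, $H^0$ is reductive, and $H/H^0$ has order prime to $p$.*

(b) *Let $D_1\times\dots\times D_r$ be the universal cover of $[H^0,H^0]$. Every finite-dimensional module over the algebra $\operatorname{End}(\operatorname{ad}E)$ is admissible for this group.*

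*Proof.* (a) For $X\in H^0(C,\operatorname{ad}E)=\operatorname{Lie}H$, the function $\det(1+\kappa\operatorname{ad}X)$ is constant on $C$. So $\varepsilon$ maps a neighbourhood of $0$ in $\operatorname{Lie}H$ to $H$, with derivative the identity. Hence $\dim H=\dim\operatorname{Lie}H$, and $H$ is smooth. It is the stabilizer of a closed orbit of a reductive group in an affine variety, so $H^0$ is reductive.

Since $p$ is good, there is an equivariant Springer isomorphism between the unipotent and nilpotent varieties of $G$ [BR]. It turns a unipotent element of $H$ into a nilpotent section of $\operatorname{ad}E$. Scaling this section connects the element to $1$. So all unipotent elements lie in $H^0$, and $p\nmid|H/H^0|$.

(b) Fix a test subgroup $D'\subset D_i$, and view $e$ as a nilpotent section of $\operatorname{ad}E$. Put $u(t)=\varepsilon(te)\in H$. By equivariance, $u(t)$ commutes with $S$ and with the other factors $D_j$, and
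$$\tau(z)u(t)\tau(z)^{-1}=u(z^2t).$$
So $u(t)$ lies in the unipotent radical of $B'$, which embeds in $H$. Its simple root coordinates are linear in $t$, and $u'(0)=e$. Hence $u=u(1)$ is regular.

For $X\in\mathfrak g^\circ$, let $\vartheta_X\in\operatorname{End}\mathfrak g$ be the derivative of $\varepsilon$ at $X$, followed by right translation to the identity. Differentiating the equivariance of $\varepsilon$ gives
$$\operatorname{Ad}\varepsilon(X)-1=\vartheta_X\circ\operatorname{ad}X .$$
The map $X\mapsto\vartheta_X$ is equivariant. So $\vartheta_X$ commutes with $\operatorname{ad}X$ and with the centralizer of $X$. Taking $X=e$ fibre by fibre gives the required identity in the algebra $\operatorname{End}(\operatorname{ad}E)$, and hence on all its modules. ∎

**(3.6) Proof of Proposition (2.5).** Keep $E$ and $H$ as in (3.5), and put $V=H^1(C,\operatorname{ad}E)$. Choose distinct points $c_1,c_2\in C$, and put $Y=b(c_1+c_2)$. For large $b$, the Čech map of the cover by $C-c_1$ and $C-c_2$ gives a surjection
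$$W=H^0(C,\operatorname{ad}E(Y))\longrightarrow V .$$

This is a map of $\operatorname{End}(\operatorname{ad}E)$-modules. The $H$-module $W$ embeds in a sum of fibres of $\operatorname{ad}E$, so its composition factors have dimension $\le248$. By (3.4) and (3.5)(b), both $V$ and the kernel are tilting for $D_1\times\dots\times D_r$. So the surjection splits for $[H^0,H^0]$. The group $H/[H^0,H^0]$ is linearly reductive by (3.5)(a). Hence there is an $H$-equivariant splitting $\sigma:V\to W$.

Let $s$ be the canonical section of $\mathcal O(Y)$, and put $m=\dim\mathfrak g$. For $v\in V$ set
$$P(v)=\det\big(s+\kappa\operatorname{ad}\sigma(v)\big)\in H^0(C,\mathcal O(mY)).$$
This section is divisible by $s$, is an $H$-invariant function of $v$, and equals $s^m$ at $v=0$. Its divisor defines a morphism from a neighbourhood of $0$ in $V/\!/H$ to $\operatorname{Sym}^{2mb}C$.

The sum map $\operatorname{Sym}^{mb}C\times\operatorname{Sym}^{mb}C\to\operatorname{Sym}^{2mb}C$ is étale at $(mb\,c_1,mb\,c_2)$. By base change we obtain an affine étale neighbourhood $U'$ of $0$ in $V/\!/H$ with the following property. Over $U=V\times_{V/\!/H}U'$, the divisor of $P$ is a disjoint union $Z_1\sqcup Z_2\subset C\times U$ of $H$-stable divisors. At the base point $u_0\in U$, which lies over $0\in V$, the divisor $Z_i$ is supported at $c_i$.

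Outside $Z_1\cup Z_2$, the section $\sigma(v)/s$ of $\operatorname{ad}E$ is regular and takes its values in $\mathfrak g^\circ$. Glue the pull-backs of $E$ to the complements of $Z_1$ and $Z_2$ by the automorphism $\varepsilon(\sigma(v)/s)$. The result is an $H$-equivariant $G$-bundle on $C\times U$, and so gives a morphism
$$\varphi:[U/H]\longrightarrow\mathcal M .$$

This morphism is representable, because $H$ acts faithfully on $E$ over any nonempty open subset of $C$. It takes $u_0$ to $E$ and is an isomorphism on stabilizers there. Its Kodaira–Spencer map at $u_0$ is $\pm\mathrm{id}_V$, since $d\varepsilon_0=\mathrm{id}$. So $\varphi$ is étale near $u_0$. After shrinking $U'$, we may assume that $\varphi$ is étale and lands in $\mathcal M^{ss}$.

We now use Luna's fundamental lemma in the form of [AHR, Theorem 3.14]. It states that an étale representable morphism of stacks with adequate moduli spaces, which takes a closed point to a closed point with the same stabilizer, is near that point the base change of an étale morphism of moduli spaces. So after shrinking again, $U'\to\mathfrak M$ is étale and
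$$[U/H]=\mathcal M^{ss}\times_{\mathfrak M}U'.$$

The tangent complex of $[U/H]$ is $\operatorname{Lie}H\otimes\mathcal O\to V\otimes\mathcal O$. Hence $\varphi^*\Theta(\mathfrak g)$ is the line bundle given by a character of $H$. This character is the action of $H$ on $\Theta(\mathfrak g)_E$. It is trivial, by (2.2) and the smoothness of $H$.

By flat base change, $\Theta(\mathfrak g)$ descends near $\pi(E)$. As $E$ was an arbitrary closed point, the proposition follows. ∎

## 4. Tilting Modules – Proof of Proposition (3.4)

Until (4.6), $D$ is a single simple factor and $p\ge5$. For a test subgroup, say that a module has *property* (L) if $e$ is injective on its $\tau$-weight spaces of negative weight. This property passes to submodules. The use of principal $SL_2$'s below follows [Se]. For $D=SL_2$ the criterion is close to the results of Seitz [Sz] and McNinch [Mc] on adjoint modules.

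**(4.1) Lemma.** *If $N$ is admissible, then $N$ and $N^*$ have property (L) for every test subgroup.*

*Proof.* The operator $\vartheta$ commutes with $e$, and hence with $u$. Transposing shows that $N^*$ is admissible. So it suffices to treat $N$.

Suppose that $v\ne0$ has $\tau$-weight $j<0$ and that $ev=0$. Then $uv=v$, and $v$ is unstable for $D'$. Kempf's optimal parabolic subgroup for $v$ contains the stabilizer of $v$ [Ke]. So it contains $u$, and therefore the unique Borel subgroup $B'$ containing $u$.

The maximal torus of $B'$ thus contains an optimal cocharacter $\chi$, and $\chi$ is dominant. Fix an invariant inner product. Then $\chi$ is a positive multiple of the point nearest to $0$ in the convex hull of the weights of $v$. That point pairs with $\tau$ to give $j<0$. But a nonzero dominant element pairs positively with $\tau$, a contradiction. ∎

Call a dominant weight $\lambda$ *reducible* if $\Delta(\lambda)$ is not simple.

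**(4.2) Lemma.** *Let $\Pi$ be a finite set of dominant weights, closed downwards in the dominance order. Suppose that for each reducible $\lambda\in\Pi$ the radical of $\Delta(\lambda)$ is a simple Weyl module $L(\mu)$, and that $\lambda\mapsto\mu$ is injective. Let $N$ be a module whose dominant weights lie in $\Pi$. If no $L(\lambda)$ with $\lambda$ reducible is a submodule or a quotient of $N$, then $N$ is tilting.*

*Proof.* Work in the highest weight category of modules with dominant weights in $\Pi$. Each block is either semisimple, and consists of tilting modules, or has two simple modules $L(\lambda)$ and $L(\mu)$. Assume that $N$ lies in a block of the second kind.

By reciprocity, the projective cover $P$ of $L(\mu)$ has radical $\Delta(\lambda)$. So $P$ is uniserial, with factors $L(\mu),L(\lambda),L(\mu)$. It is therefore also injective, and is tilting.

Split off from $N$ as many copies of $P$ as possible. What remains is a sum of proper quotients of $P$, because $L(\lambda)$ is not a quotient of $N$. These quotients are simple, because $L(\lambda)$ is not a submodule. So the remainder is a direct sum of copies of $L(\mu)$. ∎

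Put $q=\exp(\pi i/p)$. For a module $M$ with $\tau$-weight spaces $M(j)$, put $\dim_qM=\sum_jq^j\dim M(j)$.

**(4.3) Lemma.** *Suppose that $M$ and $M^*$ have property (L) for a test subgroup. Then the $\tau$-weights of $M$ are at most $2p-2$ in absolute value, $M$ is tilting for the principal $SL_2$, and $\dim_qM\ge0$.*

*Proof.* On a weight space of weight $<-(2p-2)$, the map $e^p$ would be injective. But $e^p=0$, which proves the bound.

For $SL_2$, the reducible weights up to $2p-2$ are $p+r$ with $0\le r\le p-2$. The radical of $\Delta(p+r)$ is $L(p-2-r)$. The module $L(p+r)=L(r)\otimes L(1)^{(1)}$ has a vector of weight $r-p<0$ killed by $e$. So it is neither a submodule nor a quotient of $M$, and (4.2) applies.

The indecomposable tilting module of highest weight $j$ has positive $q$-dimension for $j\le p-2$, and $q$-dimension zero for $p-1\le j\le2p-2$. ∎

Let $N$ be admissible. By (4.1) and (4.3), its dominant weights lie in
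$$\Pi=\{\lambda:\ \langle\lambda,\tau^+\rangle\le2p-2\text{ for all test subgroups}\},$$
where $\tau^+$ is the dominant conjugate of $\tau$. The set $\Pi$ is finite and closed downwards. To apply (4.2), we describe the reducible $\lambda\in\Pi$ and show that each $L(\lambda)$ fails property (L) for some test subgroup. Passing to $N^*$ then also rules out quotients. The case $D=SL_2$ is (4.3), so assume that $D$ has rank $\ge2$. In (4.4) and (4.5), $h$ is the Coxeter number of $D$.

**(4.4) The case $p\ge h$.** Now $D$ itself is a test subgroup, so $\langle\lambda,2\rho^\vee\rangle\le2p-2$ for $\lambda\in\Pi$. Let $\eta$ be the highest coroot. We claim that
$$\langle\lambda+\rho,\beta^\vee\rangle\le p\quad\text{for every positive coroot }\beta^\vee\ne\eta .$$

If this fails, it fails for a coroot $\eta'=\eta-\alpha_j^\vee$. Put $m=\langle\lambda,\eta\rangle$ and $m'=\langle\lambda,\eta'\rangle$. Then $m\ge m'\ge p+3-h\ge3$.

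Let $h'$ be the dual Coxeter number of the system of coroots. Then $2\rho^\vee=(h'-1)\eta+\Sigma$, where $\Sigma$ is the sum of the positive coroots orthogonal to $\eta$. Hence
$$(h'-1)m+\langle\lambda,\Sigma\rangle\le2p-2\le2m'+2h-8,$$
and so $(h'-3)m'\le2h-8$.

In the simply-laced case $h'=h\ge3$, and this is impossible. In the other cases $h$ is even, so $m'\ge4$, and $h'\ge h/2+1\ge3$. Then equality holds throughout, which gives $\langle\lambda,\alpha_j^\vee\rangle=0$ and $\langle\lambda,\Sigma\rangle=0$. All other simple coroots are orthogonal to $\eta$, so $\lambda=0$, contradicting $m'\ge4$. The claim is proved.

The claim also gives $\langle\lambda+\rho,\eta\rangle\le2p$. So $\lambda$ lies in the closure of the fundamental alcove, or of its reflection in the upper wall.

Suppose that $\lambda$ is reducible. By Jantzen's sum formula [J, II.8.19], the reflection $\mu$ of $\lambda$ lies in the open fundamental alcove, and the radical of $\Delta(\lambda)$ is $L(\mu)=\Delta(\mu)$. Weyl's character formula gives
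$$\dim_q\Delta(\lambda)=-\dim_q\Delta(\mu),\qquad
\dim_q\Delta(\mu)=\prod_{\beta>0}\frac{\sin(\pi\langle\mu+\rho,\beta^\vee\rangle/p)}{\sin(\pi\langle\rho,\beta^\vee\rangle/p)}>0 .$$
So $\dim_qL(\lambda)<0$.

The dual of $L(\lambda)$ is its twist by a pinned automorphism, which fixes $e$ and $\tau$. If $L(\lambda)$ had property (L), so would its dual, contradicting (4.3). Hence (4.2) applies.

**(4.5) The remaining cases.** We treat the classical groups and $G_2$ with $p<h$, and the other exceptional groups for all $p\ge 5$. We use standard facts on small Weyl modules from [J, II.8.21], [Lü] and [PS]. Let $V$ be the natural module of a classical group.

*$D=SL_n$, $n>p$.* The Levi test subgroup $SL_p$ gives $\langle\omega_i,\tau^+\rangle=p-1$ for $i=1,n-1$, and $\langle\omega_i,\tau^+\rangle\ge2p-4$ otherwise. So $\Pi$ contains only $0$, fundamental weights, $2\omega_1$, $2\omega_{n-1}$ and $\omega_1+\omega_{n-1}$. Only the last can be reducible, and only if $p\mid n$.

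*$D=\mathrm{Spin}_n$.* Use the Levi test subgroup of type $B_{(p-1)/2}$ or $D_{(p+1)/2}$. In the usual coordinates, $\tau^+=(p-1,p-3,\dots,2,0,\dots,0)$. So $\Pi$ contains only:

- the highest weights of the $\Lambda^iV$ (or their halves) and of the spin modules, none of which is reducible;
- $2\omega_1$ and $(\frac32,\frac12,\dots,\pm\frac12)$.

If $p\nmid n$, the Weyl modules of the last weights split off from the tilting modules $S^2V$ and $V\otimes(\text{spin})$, so they are simple. If $p\mid n$, use the Levi test subgroup $SL_p^{\lfloor n/2p\rfloor}$, multiplied by $\mathrm{Spin}_p$ when $n$ is odd. Its $\tau^+$ begins $(p-1,p-1,\dots)$ and has positive third entry. This excludes $(\frac32,\frac12,\dots,\pm\frac12)$, leaving $2\omega_1$ as the only reducible weight.

*$D=Sp_{2n}$, $n\ge p$.* The Levi test subgroup $SL_p$ has $\tau^+=(p-1,p-1,p-3,\dots)$. So $\Pi\subset\{0,\omega_1,\omega_2,2\omega_1\}$. Only $\omega_2$ can be reducible, and only if $p\mid n$.

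In these three cases there is at most one reducible weight $\lambda$, and it occurs only when $p\mid\dim V$. The radical of $\Delta(\lambda)$ is then the trivial module. The module $L(\lambda)$ is self-dual, and is obtained from $V\otimes V^*$, $S^2V$ or $\Lambda^2V$ by removing two trivial composition factors. Choose a Levi test subgroup whose principal $SL_2$ acts on $V$ as a sum of copies of $L(p-1)$. The three tensor modules then have $q$-dimension $0$. So $\dim_qL(\lambda)=-2$, and $L(\lambda)$ fails property (L) by (4.3). Hence (4.2) applies.

*$D=Sp_{2n}$, $n<p<2n$.* Since $n<p$, the fundamental Weyl modules are simple [PS]. So is $\Delta(2\omega_1)$. The test subgroup $Sp_{p-1}$ has $\tau^+=(p-2,p-4,\dots)$, and leaves no other nonzero weight if $p\ge7$.

For $p=5$ and $n=4$, the test subgroup $SL_4$, with $\tau^+=(3,3,1,1)$, gives the same conclusion. For $p=5$ and $n=3$, use $Sp_4\times Sp_2$, with $\tau^+=(3,1,1)$. It leaves the weights
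$$000,\ 100,\ 110,\ 111,\ 200,\ 210,\ 211,\ 220 .$$
They are distinguished by the parity of $\sum\lambda_i$ together with the multiset $\{\pm(\lambda+\rho)_i \bmod 5\}$. So they are pairwise unlinked, and none is reducible.

*$D=G_2$, $p=5$.* The test subgroup $SL_3$ gives $a+2b\le4$ for $\lambda=a\omega_1+b\omega_2$. Jantzen's sum vanishes for all nine such weights. For $(a,b)=(0,0),(1,0),(0,1),(2,0)$ it has no nonzero term. For the others its nonzero terms are the following Weyl characters, each occurring once with each sign.

| $(a,b)$ | $(1,1)$ | $(3,0)$ | $(0,2)$ | $(2,1)$ | $(4,0)$ |
|---|---|---|---|---|---|
| terms | $\chi(1,0)$ | $\chi(2,0)$ | $\chi(0,0)$ | $\chi(0,1)$ | $\chi(1,1),\ \chi(1,0)$ |

So no weight of $\Pi$ is reducible.

*$D=F_4,E_6,E_7,E_8$.* Every root is conjugate to the highest root of a Levi test subgroup $SL_3$. So all weights in $\Pi$ are $p$-restricted. By [Lü], for $p\ge5$ the restricted simple modules of dimension $\le248$ are the trivial module, the adjoint module, and the modules of dimension $26$, $27$, $56$ for $F_4$, $E_6$, $E_7$. All of these are Weyl modules. Hence $N$ is a direct sum of them, and is tilting.

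**(4.6) Proof of Proposition (3.4).** The case of one factor has just been proved. Put $D''=D_2\times\dots\times D_r$. Since $N$ is tilting for $D_1$,
$$\operatorname{Ext}^1_{D_1\times D''}\big(\Delta(\lambda)\boxtimes\Delta(\lambda''),N\big)=\operatorname{Ext}^1_{D''}\big(\Delta(\lambda''),\operatorname{Hom}_{D_1}(\Delta(\lambda),N)\big).$$
The space $\operatorname{Hom}_{D_1}(\Delta(\lambda),N)\subset N$ of highest weight vectors is stable under the operators $\vartheta$ of the other factors. So it is admissible for $D''$, and the right side vanishes by induction. By [J, II.4.16], $N$ has a good filtration. The same argument applies to $N^*$. ∎

## 5. Torsion Primes – Proof of Proposition (2.6)

**(5.1) Lemma.** *Let $G$ be semisimple, with $p$ dividing $|\pi_1(G)|$, and let $C$ have $p$-rank $r$. There are a family $(E_t)_{t\in\mathbb P^1}$ of semistable $G$-bundles of type $0$, each trivial at the generic point of $C$, and a group $\Gamma$ of $p^r$ translations of $\mathbb P^1$, such that $E_{\gamma t}\cong E_t$ for all $\gamma\in\Gamma$. For a representation $V$ with finite kernel, the degree of $\Theta(V)$ on $\mathbb P^1$ is positive and independent of $C$.*

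*Proof. The subgroup.* Choose $x=\sum b_j\alpha_j^\vee$ that is divisible by $p$ in the cocharacter lattice but not in the coroot lattice. Let $J$ be the set of $j$ with $p\nmid b_j$. On each connected component of $J$, the Cartan matrix has a null vector modulo $p$ with no zero entry. Inspection of the centres of the simple groups shows that this happens only in type $A_{p-1}$.

We therefore get a central isogeny from $SL_p^s/\mu_p$ onto the derived group of a Levi subgroup of $G$. Here $\mu_p$ is embedded by exponents $(a_1,\dots,a_s)$ prime to $p$, and we may take $a_1=1$. We have
$$SL_p^s/\mu_p=\{(g_i)\in GL_p^s:\ \det g_i=(\det g_1)^{a_i}\}/\mathbb G_m,$$
where $\mathbb G_m$ is embedded by the same exponents.

Thus semistable bundles $V_1,\dots,V_s$ of rank $p$ and degree $0$, with $\det V_i\cong(\det V_1)^{a_i}$, define a generically trivial $G$-bundle of type $0$. It is semistable by (2.1)(b). Its isomorphism class does not change if each $V_i$ is replaced by $V_i\otimes\alpha^{a_i}$, for a line bundle $\alpha$.

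*The bundles.* Let $K=k(C)$, and let $F:C'\to C$ be the cover with function field $K^{1/p}$. For a line bundle $N$ on $C'$, the bundle $F_*N$ has slope $(\deg N+(p-1)(g-1))/p$, and its determinant can be prescribed arbitrarily.

For a subbundle $U\subset F_*N$ of rank $j$, the Wronskian gives $p\deg U\le j\deg N+j(j-1)(g-1)$ (cf. [Su]). So $\mu(U)\le\mu(F_*N)-1/p$ if $j<p$. Hence $F_*N$ and all its subsheaves of colength one are semistable.

For each $\alpha=\mathcal O(Y)$ in $\Gamma=\operatorname{Pic}(C)[p](k)$, choose $\beta_\alpha\in K^{1/p}$ with divisor $F^*Y$. Multiplication by $\beta_\alpha$ gives $F_*N\otimes\alpha\cong F_*N$. The form $d\beta_\alpha/\beta_\alpha$ depends additively on $\alpha$, and is nonzero for $\alpha\ne0$. Choose $c'\in C'$ at which all $\beta_\alpha$ are units and none of these nonzero forms vanishes. Put $c=F(c')$.

Take $N$ with $\deg F_*N=1$. The lines $t$ in $N/N(-2c')$ form a $\mathbb P^1$. Their preimages $V_{1,t}\subset F_*N$ form a family
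$$0\to\mathcal V_1\to\mathrm{pr}_C^*F_*N\to\mathcal O_{c\times\mathbb P^1}(1)\to0,$$
with determinant pulled back from $C$. Multiplication by $\beta_\alpha$ acts on this $\mathbb P^1$ as translation by the value of $d\beta_\alpha/\beta_\alpha$ at $c'$. So $\Gamma$ acts faithfully, and $V_{1,t}\otimes\alpha\cong V_{1,\alpha t}$.

For $i\ge2$, take the constant family $V_i=F_*N_i$ with the required determinant. The resulting $G$-bundles $E_t$ satisfy $E_{\alpha t}\cong E_t$.

*The degree.* Let $m_i>0$ be the Dynkin index of $V$ on the $i$-th factor $SL_p$. We have $\operatorname{ch}_2(\operatorname{End}\mathcal V_1)=-2p$, and the other families are constant. So on $C\times\mathbb P^1$,
$$\operatorname{ch}_2E(V)=\sum_i\frac{m_i}{2p}\operatorname{ch}_2(\operatorname{End}\mathcal V_i)=-m_1 .$$
By Grothendieck–Riemann–Roch, $\deg\Theta(V)=m_1$. ∎

Now let $G$ be simple and simply-connected, with $p\mid m_G$. Let $H=H_p$ and $\nu$ be as in (2.3). Lemma (5.1) applies to $H$, but (2.1)(b) does not, because $\nu(\mu_p)$ is infinitesimal. We obtain semistable $G$-bundles by twisting on a cover. For an $H$-bundle $E$ and a $\mu_p$-torsor $\xi$, write $E\cdot\xi$ for the twist through the central subgroup $\nu(\mu_p)$.

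**(5.2) Lemma.** *Let $(E_t)_{t\in\mathbb P^1}$ be a family of semistable, generically trivial $H$-bundles on a curve $C_0$ with function field $K_0$. Let $\ell\ne p$ be a prime. There is a number $g_0$ with the following property.*

*Let $f:C\to C_0$ have degree $\ell$, where $C$ has genus $>g_0$ and function field $K$. Let $\xi$ be a $\mu_p$-torsor on $C$ with generic fibre $y^p=b$, where $b\notin K_0^\times K^{\times p}$. Then all the $G$-bundles $(f^*E_t\cdot\xi)\times^HG$ are semistable.*

*Proof.* Let $P$ be one of the finitely many parabolics containing $T$, and let $A$ be the anticanonical bundle of $G/P$. Suppose that $\sigma$ is a section of $(f^*E_t\cdot\xi)\times^HG/P$ with $\deg\sigma^*A<0$.

Let $C'$ and $C_0'$ be the curves with function fields $K^{1/p}=K(y)$ and $K_0^{1/p}$. The torsor $\xi$ becomes trivial on $C'$. So $\sigma$ induces a morphism $\sigma':C'\to X$, where $X\to C_0'\times\mathbb P^1$ is the $G/P$-bundle associated with the given family.

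The projective variety $X$ does not depend on $C$. Embed it by a line bundle $A^j\otimes M$, with $j>0$ and $M$ pulled back from the base. Then $\sigma'$ has degree less than $\ell\deg(M|_{C_0'\times t})$. If $\sigma'$ is birational onto its image, this bounds the genus of $C'$, which equals that of $C$. Let $g_0$ be this bound.

So $\sigma'$ is not birational onto its image. As $\ell$ is prime, the image has function field $K_0^{1/p}$.

Trivialize $E_t$ over $K_0$. At the generic point, $\sigma$ becomes a $\mu_p$-equivariant map $\operatorname{Spec}K(y)\to G/P$, and we have just shown that this point is defined over $K_0^{1/p}$. Choose a cell containing it, with coordinates $x_\alpha$ as in (2.1). By equivariance, $x_\alpha(\sigma)\in y^{\pm\langle\alpha,\nu\rangle}K$. Hence
$$x_\alpha(\sigma)^p\in K_0\cap b^{\pm\langle\alpha,\nu\rangle}K^p .$$
By the hypothesis on $b$, we get $x_\alpha(\sigma)=0$ whenever $p\nmid\langle\alpha,\nu\rangle$. By $(*)$, the section $\sigma$ lies in an orbit $HwP/P$.

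The $H$-bundle $f^*E_t\cdot\xi$ is semistable, since $f$ is separable and the twist is central. This contradicts (2.1)(a). ∎

**(5.3) Proof of Proposition (2.6).** Let $C_0$ be an ordinary curve of genus $r$. If $p$ divides $|\pi_1(G)|$, apply (5.1) with $C=C_0$. The map to $\mathfrak M$ is $\Gamma$-invariant, so it factors through $\mathbb P^1/\Gamma$.

Otherwise $p\mid m_{G_i}$ for a simple factor $G_i$ of the universal cover. Extension of structure group along $G_i\to G$ preserves semistability and the degree of $\Theta(\mathfrak g)$. So we may assume that $G$ is simple and simply-connected. Apply (5.1) to $H=H_p$ and $C_0$. Let $d_0$ be the degree of $\Theta(\mathfrak g)$ on the resulting family, where $\mathfrak g$ is viewed as a representation of $H$. Fix a prime $\ell\ne p$.

Take an ordinary elliptic curve $Z$, a map $x:Z\to\mathbb P^1$ of degree $\ell$, and a function $b$ on $Z$ with divisor $pY$, where $\mathcal O(Y)$ has order $p$. This defines a $\mu_p$-torsor on $Z$. The function $b$ is not a $p$-th power. Its norm to $k(x)$ is a $p$-th power, since the norm has divisor $p\,x_*Y$.

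Choose a separable map $C_0\to\mathbb P^1$ of large degree $m$ prime to $\ell$, with branch locus disjoint from that of $x$. Then $C=C_0\times_{\mathbb P^1}Z$ is smooth and connected, and $f:C\to C_0$ has degree $\ell$. Its ramification divisor has degree $2\ell m$. So for large $m$ the genus of $C$ exceeds $\max(g_0,3)$. Let $\xi$ be the pull-back to $C$ of the torsor on $Z$.

Suppose that $b=b_0c^p$ with $b_0\in K_0$ and $c\in K$. Taking norms to $K_0$ shows that $b_0^\ell$, and hence $b_0$, is a $p$-th power. Then $b\in K^p$, which is impossible because $K/k(Z)$ is separable.

So (5.2) applies, and the $G$-bundles $(f^*E_t\cdot\xi)\times^HG$ are semistable. Their isomorphism classes are $\Gamma$-invariant, so the map to $\mathfrak M$ factors through $\mathbb P^1/\Gamma$. Twisting by $\xi$ does not change the Chern number $\operatorname{ch}_2$, since $\xi$ becomes trivial on $C'$. Hence $\Theta(\mathfrak g)$ has degree $d=\ell d_0$ on $\mathbb P^1$, independently of $r$. ∎

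**(5.4) Question.** For a torsion prime $p$, what is the $p$-part of $n_{C,G}$ when $C$ is a general curve of genus $g$?
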